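# Phase diagram and zero temperature endpoint of a holographic s+p superconductor

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the phase diagram of the holographic superconductor with an SU(2) gauge field and a scalar triplet, in the probe limit on the AdS₄ black brane, for all temperatures and all scalar dimensions $\Delta>3/2$. We prove that the s-wave and p-wave orders coexist at some temperature if and only if $\Delta_{cI}<\Delta<2$, where $\Delta_{cI}$ is the unique dimension at which their critical temperatures agree. In this range, cooling produces exactly three second order transitions, normal → p → s+p → s. Reentrance is excluded by a maximum principle for the linearized bulk equations. We also solve the low temperature corner of the diagram, previously known only by extrapolation. Both boundaries of the s+p phase end at $(T,\Delta)=(0,2)$ with the same finite slope, and the coexistence window has width asymptotic to a positive multiple of $\mu(2-\Delta)^2$.

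## 1 Introduction

A charged field that condenses outside an AdS black brane gives a dual description of a superconducting transition. A scalar field produces s-wave order [1, 2], and an SU(2) gauge field produces p-wave order [3]. When two such fields draw their charge from the same electric potential, they compete. Basu et al. [4] studied this for two scalars. They excluded coexistence when one effective potential lies everywhere below the other, and found a narrow coexisting phase numerically in other cases.

Nie, Cai, Gao and Zeng [5] realized s-wave and p-wave orders together by coupling a scalar triplet to an SU(2) gauge field. Their numerical phase diagram contains a thin s+p region for $1.8745<\Delta<2.0000$. Their data do not reach zero temperature, and they suggested by extrapolation that the two boundaries of this region meet at $T=0$, $\Delta=2$.

Later work found coexistence in a U(2) model [6], in s+d models [7], and with nonlinear electrodynamics [8]. The U(2) model was also studied analytically near criticality [9]. These studies were accompanied by the discovery that the sequence of phases depends on the model. Reentrant transitions occur with back reaction [10], and even in the probe limit if masses and charges are tuned [11] or quartic terms are added [12]. For a single scalar order, Yu [13] recently proved that a nodeless probe solution minimizes the free energy. To our knowledge, the phase sequence of the s+p model has not been proved, and its low temperature form has not been derived.

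In this paper we do both, within the ansatz of ref. [5]. Theorem 1 gives the complete sequence of phases for each $\Delta>3/2$. The main step is to show that the response of the electric potential to cooling changes sign exactly once in the bulk. Theorem 2 proves the suggested endpoint and gives the location, width and composition of the s+p phase near it.

Section 2 describes the model and its single-order solutions. Section 3 shows that cooling can only move the balance from the p-wave order to the s-wave order. Section 4 contains the two theorems, and section 5 our conclusions.

## 2 The holographic s+p model

### 2.1 The setup

The matter action of ref. [5] is

$$
S_M=\frac1{g_c^2}\int d^4x\sqrt{-g}\Big(-D_\mu\Psi^aD^\mu\Psi^a-\frac14F^a_{\mu\nu}F^{a\mu\nu}-m^2\Psi^a\Psi^a\Big),
$$

with $m^2=\Delta(\Delta-3)$. We take $\Delta>3/2$. The fixed background is

$$
ds^2=-f\,dt^2+\frac{dr^2}f+r^2dx_i^2,\qquad f=r^2-\frac{r_h^3}r,\qquad T=\frac{3r_h}{4\pi}.
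$$

With $u=r_h/r$, we write the ansatz as

$$
A^1_t=r_h\phi(u),\qquad A^3_x=r_h\,p(u),\qquad \Psi^3=\frac{u\,s(u)}{\sqrt2}.
$$

The sources of the two orders vanish, so at large $r$ we have $A^1_t\simeq\mu-\rho/r$, $A^3_x\simeq O_p/r$ and $\Psi^3\simeq O_s/r^\Delta$. We fix $\mu>0$ and define

$$
\nu=\frac{3\mu}{4\pi T},\quad \epsilon=(\Delta-1)(2-\Delta)<\frac14,\quad h=1-u^3,\quad V=u-\frac\epsilon{u^2},\quad n=s^2+p^2 .
$$

The equations of motion on $0<u<1$ become

$$
\phi''=\frac nh\phi,\qquad (hp')'+\frac{\phi^2}hp=0,\qquad (hs')'+\Big(\frac{\phi^2}h-V\Big)s=0, \tag{2.1}
$$

with $\phi(0)=\nu$ and $\phi(1)=0$. The two orders differ only through $V$.

The fields $s$ and $p$ belong to the space $\mathcal H$ of functions with $\chi(0)=0$ and $\|\chi\|^2=\int h\chi'^2<\infty$. This space embeds compactly in $L^2(0,1)$. Expanding $\int h(\chi'-\chi/2u)^2\ge0$ gives Hardy's inequality,

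$$
\int h\chi'^2\ge\frac14\int\frac{\chi^2}{u^2}. \tag{2.2}
$$

Membership of $\mathcal H$ excludes both a source at $u=0$ and a logarithm at $u=1$. Thus the weak solutions of (2.1) are the source-free solutions regular at the horizon.

### 2.2 The equilibrium state

The Gibbs free energy per unit area is $r_h^3F/2g_c^2$, where

$$
F[s,p]=\int(hs'^2+Vs^2+hp'^2)-E[n],\qquad E[n]=\min_{\phi(0)=\nu,\ \phi(1)=0}\int\Big(\phi'^2+\frac{n\phi^2}h\Big).
$$

The critical points of $F$ solve (2.1), and its value there reproduces the on-shell action of ref. [5]. By the *equilibrium state* we mean the minimizer of $F$.

For a given potential $\phi$, introduce the quadratic forms

$$
L_p[\chi]=\int\Big(h\chi'^2-\frac{\phi^2}h\chi^2\Big),\qquad L_s[\chi]=L_p[\chi]+\int V\chi^2 .
$$

Note that $\phi^2/h\le\int\phi'^2$ is bounded. The lowest eigenvalues $\lambda_p,\lambda_s$ in $L^2$ are simple. Their positive eigenfunctions $\hat p,\hat s$ behave as $u$ and $u^{\Delta-1}$ at the boundary and do not vanish at the horizon.

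**Lemma 1.** *The equilibrium state exists, is unique up to the signs of $s$ and $p$, and depends continuously on $(\nu,\epsilon)$. A solution of (2.1) is the equilibrium state if and only if $\lambda_s\ge0$ and $\lambda_p\ge0$. The corresponding statements hold when one order is constrained to vanish.*

This is a two-order counterpart of the minimum property in ref. [13].

*Proof.* For $u_1\le1/2$, the trial potential $\nu(1-u/u_1)_+$ and (2.2) give

$$
E[n]\le \nu^2/u_1+8\nu^2u_1^2(\|s\|^2+\|p\|^2).
$$

Taking $u_1$ small shows that $F$ is coercive. Since $E$ is continuous under $L^2$ convergence of $s$ and $p$, a minimizer exists, and we may take $s,p\ge0$. A nonzero component is a nonnegative zero mode, so its lowest eigenvalue is zero. If a component vanishes, the second variation of $F$ in that direction is $L_s$ or $L_p$, which must then be nonnegative.

Conversely, let $(\phi,s,p)$ be a solution with $\lambda_s,\lambda_p\ge0$. Using $\phi$ as a trial potential for any other pair gives

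$$
F[\tilde s,\tilde p]\ge L_s[\tilde s]+L_p[\tilde p]-\int\phi'^2\ge-\int\phi'^2=F[s,p].
$$

Equality requires that $\phi$ attain $E[\tilde n]$, so that $\tilde n=n$. It also requires $\tilde s\propto\hat s$ and $\tilde p\propto\hat p$. The functions $\hat s^2$ and $\hat p^2$ are linearly independent because $V$ is not constant, and uniqueness follows. Continuity follows from uniqueness and compactness. ∎

### 2.3 S-wave and p-wave condensates

In the normal solution $\phi=\nu(1-u)$, the eigenvalues $\lambda_p$ and $\lambda_s$ decrease with $\nu$. They vanish at values $\nu_p$ and $\nu_s(\epsilon)$, corresponding to temperatures $T_c^p$ and $T_c^s$. By Lemma 1 there is a unique positive pure p-wave solution for $\nu>\nu_p$, and a unique positive pure s-wave solution for $\nu>\nu_s$. Each tends to the normal solution at its threshold.

Let $\chi$ be either pure condensate and $L$ its quadratic form. The quadratic part of $F$ under $\chi\to\chi+\psi$ is

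$$
B[\psi]=L[\psi]+\int\Big(\eta'^2+\frac{\chi^2\eta^2}h\Big),\qquad -\eta''+\frac{\chi^2}h\eta=-\frac{2\phi\chi}h\psi, \tag{2.3}
$$

with $\eta(0)=\eta(1)=0$. Both terms are nonnegative. If their sum vanishes, then $\eta=0$ and hence $\psi=0$. Since $B$ is a compact perturbation of a coercive form, it is invertible. By the implicit function theorem, the pure solutions are analytic in $(\nu,\epsilon)$.

### 2.4 Comparing the two zero modes

In any solution, $\phi$ is positive on $[0,1)$ and convex. Therefore

$$
q\equiv-\frac{\phi'}\phi\ge\frac1{1-u}, \tag{2.4}
$$

and both $\phi/(1-u)$ and $\phi^2/h$ are nonincreasing.

**Lemma 2.** *Let $\epsilon\ge0$ and let $\phi$ be the potential of a solution.*

*(i) If $\lambda_p=0$, then $\hat p$ increases and $\hat p/u$ strictly decreases.*

*(ii) If $\lambda_s=0$, then $\hat s'/\hat s\ge-1/2$.*

*(iii) If $\lambda_s=\lambda_p=0$, then $g=\hat s/\hat p$ strictly decreases.*

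*Proof.* We have $h\hat p'=\int_u^1\phi^2\hat p/h>0$. Next,

$$
\big(hu^2(\hat p/u)'\big)'=u\hat p\Big(3u-\frac{\phi^2}h\Big),\qquad (h\hat p^2g')'=V\hat p\hat s. \tag{2.5}
$$

In each equation the flux vanishes at both ends, and its derivative has the sign of a strictly increasing function. So the flux is negative inside, which proves (i) and (iii).

For (ii), put $\zeta=h\hat s'/\hat s$. Then $\zeta'=V-(\zeta^2+\phi^2)/h\le u$ and $\zeta(1)=0$. Hence $\zeta\ge-(1-u^2)/2\ge-h/2$. ∎

The threshold $\nu_s(\epsilon)$ is continuous and strictly decreasing, and $\nu_s(0)>\nu_p$ because $V>0$ at $\epsilon=0$. On the other hand, the p-wave zero mode at $\nu_p$ satisfies

$$
\int\Big(u-\frac1{4u^2}\Big)\hat p^2=\int\Big(u^3-\frac14\Big)\Big(\frac{\hat p}u\Big)^2<0,
$$

since $u^3-\frac14$ increases with zero mean and $\hat p/u$ decreases. Thus $\nu_s<\nu_p$ for $\epsilon$ near $1/4$. There is therefore a unique $\epsilon_I\in(0,1/4)$ with $\nu_s(\epsilon_I)=\nu_p$. It defines $\Delta_{cI}\in(3/2,2)$, whose numerical value in ref. [5] is $1.8745$.

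## 3 Competition between the two condensates

Let $\ell_s(\nu,\epsilon)$ be the value of $\lambda_s$ in the pure p-wave solution, and $\ell_p(\nu,\epsilon)$ the value of $\lambda_p$ in the pure s-wave solution. By Lemma 1, the p-wave solution is the equilibrium state exactly when $\ell_s\ge0$, and the s-wave solution exactly when $\ell_p\ge0$. We need to count the zeros of these two functions. Throughout this section $0\le\epsilon<1/4$.

### 3.1 Response of the gauge field to cooling

Let $(\phi,\chi)$ be a pure solution, with $\mathcal V=0$ if $\chi=p$ and $\mathcal V=V$ if $\chi=s$. Put

$$
\sigma=\frac{\phi^2\chi^2}h,\qquad X=-\partial_\nu\log\phi,\qquad Y=\partial_\nu\log\chi .
$$

The function $X$ is continuous on $[0,1]$, because $\phi'(1)\ne0$. Differentiating (2.1) and integrating from the horizon, where both fluxes vanish, we obtain

$$
\phi^2X'=2\int_u^1\sigma Y,\qquad -h\chi^2Y'=2\int_u^1\sigma X. \tag{3.1}
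$$

For general coefficients, solutions of this fourth order system can oscillate. Here the background equations supply a positive supersolution, so the usual barrier method for maximum principles can be adapted.

**Lemma 3.** *Let $(X,Y)$ be any solution of (3.1) with $X$ continuous on $[u_1,1]$, where $0\le u_1<1$. If $X(u_1)\le0$ and $X(1)\le0$, then $X\le0$ on $[u_1,1]$.*

*Proof.* With $\zeta=h\chi'/\chi$, define

$$
X_0=hq-\frac32u^2-3\int_0^u\frac{dv}{\phi(v)^2}\int_v^1\phi^2,\qquad Y_0=\zeta-\frac32u^2 .
$$

The function $X_0$ is continuous on $[0,1]$. By (2.4), $hq\ge1+u+u^2$ and $3\phi(v)^{-2}\int_v^1\phi^2\le1-v$. Therefore

$$
1\le X_0\le hq-\tfrac32u^2. \tag{3.2}
$$

Using $q'=q^2-\chi^2/h$, we find

$$
\phi^2X_0'=3u^2\phi\phi'+h\phi'^2-\chi^2\phi^2-3u\phi^2-3\int_u^1\phi^2 .
$$

This expression vanishes at the horizon, and its derivative is $3u^2\sigma-2\sigma\zeta$. Hence

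$$
\phi^2X_0'=2\int_u^1\sigma Y_0. \tag{3.3}
$$

We next show that

$$
R\equiv-h\chi^2Y_0'-2\int_u^1\sigma X_0>0\qquad(0<u<1). \tag{3.4}
$$

The quantity $-h\chi^2\zeta'=(h\chi')^2+\phi^2\chi^2-h\mathcal V\chi^2$ vanishes at the horizon and has derivative $-2\sigma hq-(h\mathcal V)'\chi^2$. Together with (3.2), this gives

$$
R\ge3uh\chi^2+\int_u^1\big[3v^2\sigma+(h\mathcal V)'\chi^2\big]dv .
$$

This proves (3.4) for the p-wave solution. For the s-wave solution, $(hV)'=(vh)'+\epsilon(1+2/v^3)$. Integrating by parts twice and using $(hss')'=hs'^2+Vs^2-\sigma$, we get

$$
\begin{aligned}
\int_u^1(vh)'s^2\,dv&=-uhs^2+\int_u^1(v^2-u^2)(hs'^2+Vs^2-\sigma)\,dv\\
&\ge-uhs^2-\int_u^1(\epsilon s^2+v^2\sigma)\,dv .
\end{aligned}
$$

Thus $R\ge2uhs^2+2\int_u^1(v^2\sigma+\epsilon s^2/v^3)\,dv>0$, and (3.4) holds in both cases.

Now suppose that $k=\max_{[u_1,1]}X/X_0$ is positive. The function $w=kX_0-X$ is nonnegative, is positive at both ends, and vanishes at an interior point $u_*$. Put $W=kY_0-Y$. Equations (3.1), (3.3) and (3.4) give

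$$
\phi^2w'=2\int_u^1\sigma W,\qquad -h\chi^2W'>2\int_u^1\sigma w\ge0 .
$$

So $W$ strictly decreases. Since $w'(u_*)=0$, we have $\int_{u_*}^1\sigma W=0$, which forces $W(u_*)>0$. But then $\phi^2w''=-2\sigma W<0$ at $u_*$, which is impossible at a minimum. ∎

Return to $X=-\partial_\nu\log\phi$, for which $X(0)=-1/\nu$. The lowest eigenvalue of the condensed field stays zero as $\nu$ changes, so first order perturbation theory gives

$$
\int_0^1\sigma X=0. \tag{3.5}
$$

If $X(1)\le0$, Lemma 3 would contradict (3.5). Hence $X(1)>0$, and $X$ has a first zero $u_0\in(0,1)$. Applying the lemma to $(-X,-Y)$ on $[u_0,1]$, we conclude that

$$
X<0\ \text{ on }[0,u_0),\qquad X\ge0\ \text{ on }[u_0,1]. \tag{3.6}
$$

### 3.2 Absence of reentrance

Suppose $\ell_s=0$ at some $\nu>\nu_p$. Normalize $\hat s$ in $L^2$ and put $g=\hat s/p$. By (3.5), (3.6) and Lemma 2(iii),

$$
\partial_\nu\ell_s=2\int\sigma Xg^2=2\int\sigma X\big(g^2-g(u_0)^2\big)<0. \tag{3.7}
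$$

Similarly, suppose $\ell_p=0$ at some $\nu>\nu_s$. Normalize $\hat p$ and put $g=s/\hat p$. Then

$$
\partial_\nu\ell_p=2\int\sigma X\big(g^{-2}-g(u_0)^{-2}\big)>0. \tag{3.8}
$$

Each of $\ell_s$ and $\ell_p$ therefore has at most one zero at fixed $\epsilon$. On cooling, the p-wave solution can only lose stability and the s-wave solution can only gain it.

### 3.3 The dominant order at low temperature

From now on, $C$ and $c$ denote positive constants independent of $\nu$ and $\epsilon$.

**Lemma 4.** *For $\nu\ge14$, the equilibrium state satisfies*

$$
n(7/\nu)>\nu^2/98,\qquad \phi\le C\nu(1-u)e^{-c\nu u}. \tag{3.9}
$$

*If $\epsilon>0$ and $\nu>C/\epsilon$, it is the pure s-wave solution.*

*Proof.* Put $u_1=7/\nu$. Testing $L_p\ge0$ on $\min(u,u_1)$ gives $\int_0^{u_1}u^2\phi^2\le u_1$. Lemma 2 gives $n'\ge-n$.

Suppose $n(u_1)\le1/(2u_1^2)$. Since $8\sqrt e/7<2$, we then have $n/h\le1/u_1^2$ on $(0,u_1)$. Comparison with the constant coefficient equation gives

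$$
\phi\ge\nu\frac{\sinh(1-u/u_1)}{\sinh1}\ge\nu\frac{1-u/u_1}{\sinh1},\qquad \int_0^{u_1}u^2\phi^2\ge\frac{49\,u_1}{30\sinh^21}>u_1 .
$$

This contradiction proves the first bound. It follows that $n\ge\nu^2/(98e)$ on $[u_1,1]$, and comparison gives $\phi\le C\nu e^{-c\nu u}$. For $u\ge1/2$ we also have $\phi\le2(1-u)\phi(1/2)$. Decreasing $c$ gives the second bound.

If $p\not\equiv0$, then

$$
0\le p'=\frac1h\int_u^1\frac{\phi^2p}h\le C\nu e^{-c\nu u}p(1).
$$

So $p\ge p(1)/2$ for $u\ge C_1/\nu$, with $C_1$ a fixed constant. For $\nu>C_1$ this implies

$$
0\le L_s[p]=\int Vp^2\le p(1)^2\Big[\frac12-\frac\epsilon4\Big(\frac\nu{C_1}-1\Big)\Big],
$$

which fails for $\nu>C/\epsilon$. In that range $p\equiv0$, while $n\not\equiv0$. ∎

## 4 The coexisting phase and the phase diagram

### 4.1 The sequence of phases

**Theorem 1.** *The equilibrium state is normal for $T\ge\max(T_c^s,T_c^p)$. Below this temperature:*

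*(a) If $\Delta\ge2$, it is pure p-wave.*

*(b) If $3/2<\Delta\le\Delta_{cI}$, it is pure s-wave.*

*(c) If $\Delta_{cI}<\Delta<2$, there are temperatures $0<T_2<T_1<T_c^p$ such that it is pure p-wave for $T_1\le T<T_c^p$, s+p for $T_2<T<T_1$, and pure s-wave for $0<T\le T_2$.*

*Every transition in temperature is of second order, and the condensate that vanishes there has exponent $1/2$. The functions $T_1(\Delta)$ and $T_2(\Delta)$ are analytic, and $T_1$ is strictly decreasing. Both tend to $T_c^p$ as $\Delta\to\Delta_{cI}$ and to zero as $\Delta\to2$.*

The temperatures $T_1,T_2$ are called $T_c^{sp1},T_c^{sp2}$ in ref. [5].

*Proof.* (a) Here $V>0$, so $\lambda_s>\lambda_p$ in every potential and Lemma 1 applies. This is the comparison argument of ref. [4].

(b) If $\epsilon>\epsilon_I$, then $\ell_p>0$ at $\nu=\nu_s$, and by (3.8) it remains positive. By continuity, $\ell_p\ge0$ at $\epsilon=\epsilon_I$. Equation (3.8) then gives the strict inequality $\ell_p(\nu,\epsilon_I)>0$ for all $\nu>\nu_p$.

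(c) Now $\nu_p<\nu_s$, so $\ell_s>0$ at $\nu_p$ and $\ell_p<0$ at $\nu_s$. By Lemma 4, $\ell_p\ge0$ for large $\nu$. By (3.8), it has exactly one zero $\nu_2$.

At $\nu_2$ the s-wave solution is the unique equilibrium state, so $\ell_s<0$ there. By (3.7), $\ell_s$ has exactly one zero $\nu_1$, and $\nu_p<\nu_1<\nu_2$. For $\nu_1<\nu<\nu_2$, neither the normal solution nor a pure solution meets the criterion of Lemma 1. The equilibrium state therefore contains both orders.

*The boundaries.* Analyticity follows from (3.7), (3.8) and the implicit function theorem. The p-wave solution is independent of $\epsilon$, so $\partial_\epsilon\ell_s<0$ and $d\nu_1/d\epsilon<0$. Now fix any $\nu>\nu_p$. Since $\ell_p(\nu,\epsilon_I)>0$, we have $\nu_2<\nu$ for $\epsilon$ near $\epsilon_I$. Since $\ell_s(\nu,0)>0$, we have $\nu_1>\nu$ for small $\epsilon$. This proves the two limits.

*The order of the transitions.* At a transition $\nu_c$, let $\chi$ be the condensate that is nonzero there, if any. Let $\lambda(\phi)$ and $\tilde\chi$ be the lowest eigenvalue and normalized eigenfunction of the order that is turning on. Consider

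$$
\mathcal S=-\int\phi'^2+L[\chi]+A\lambda(\phi),
$$

omitting $\chi$ for a transition from the normal phase. At $A=0$ the stationary point in $(\phi,\chi)$ is nondegenerate, by section 2.3. It therefore continues analytically in $(\nu,A)$, and it satisfies $\phi''=(\chi^2+A\tilde\chi^2)\phi/h$.

Put $\eta=\partial_A\phi$ and $\psi=\partial_A\chi$ at $A=0$. Multiplying the linearized equations by $\eta$ and $\psi$ and integrating gives

$$
\partial_A\lambda=-2\int\frac{\phi\eta\tilde\chi^2}h=2L[\psi]+2\int\Big(\eta'^2+\frac{\chi^2\eta^2}h\Big)>0 .
$$

The inequality is strict because $\eta=0$ and $\psi\propto\chi$ would make $\tilde\chi^2$ a multiple of $\chi^2$. Also $\partial_\nu\lambda\ne0$, by (3.7), (3.8) or the explicit normal solution. The equation $\lambda=0$ thus gives

$$
A=-\frac{\partial_\nu\lambda}{\partial_A\lambda}(\nu-\nu_c)+O\big((\nu-\nu_c)^2\big).
$$

Where $A>0$, Lemma 1 identifies this solution with the phase across the transition, and the new condensate is $\sqrt A\,\tilde\chi$. Since $\partial_A\mathcal S=\lambda$, the free energies of the two branches differ by

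$$
-\frac{(\partial_\nu\lambda)^2}{2\,\partial_A\lambda}(\nu-\nu_c)^2+O\big((\nu-\nu_c)^3\big).
$$

The first derivative of $F$ is continuous, and the second has a finite nonzero jump. ∎

### 4.2 The zero temperature endpoint

The constants that govern the endpoint come from a problem on $0<y<\infty$ with no parameters:

$$
\Phi''=P^2\Phi,\qquad P''=-\Phi^2P,\qquad \Phi(0)=1,\quad P(0)=0,\quad \Phi(\infty)=0 . \tag{4.1}
$$

We show below that it has exactly one solution with $P$ positive and bounded. Define

$$
P_\infty=P(\infty),\qquad I(y)=\int_0^y\frac{P(z)^2}{z^2}\,dz,\qquad I_\infty=I(\infty).
$$

Let $\Lambda$ satisfy $\Lambda'=I/P^2$, with $\Lambda-\log y\to0$ as $y\to0$. Let $(\eta_1,\psi_1)$ solve

$$
\begin{aligned}
-\eta_1''+P^2\eta_1+2P\Phi\psi_1&=2\Lambda P^2\Phi,\\
-\psi_1''-\Phi^2\psi_1-2P\Phi\eta_1&=0,
\end{aligned} \tag{4.2}
$$

with $\eta_1(0)=\psi_1(0)=\eta_1(\infty)=\psi_1'(\infty)=0$. This solution will also be shown to exist and be unique. Finally, put

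$$
D=\int_0^\infty\big(\eta_1'^2+P^2\eta_1^2+\psi_1'^2-\Phi^2\psi_1^2\big)dy,\qquad \gamma=\frac{\Gamma(1/3)^3}{3\,\Gamma(2/3)^3}\,\frac{I_\infty}{P_\infty^2}.
$$

**Theorem 2.** *The constant $D$ is positive. As $\delta=2-\Delta\to0^+$,*

$$
T_1=\frac{3\mu}{4\pi}(\gamma\delta)^{1/(1-2\delta)}\big[1+b\delta+o(\delta)\big],\qquad \frac{T_1-T_2}{T_1}=\frac{2D}{I_\infty}\,\delta+o(\delta), \tag{4.3}
$$

*with $b$ given in (4.11). In particular, both temperatures are asymptotic to $3\gamma\mu\delta/4\pi$, and their difference is of exact order $\mu\delta^2$. Uniformly for $T_2\le T\le T_1$,*

$$
\frac{O_p^2}{\rho^2}=\frac{T-T_2}{T_1-T_2}+o(1),\qquad \frac{2\mu^{2\delta}O_s^2}{\rho^2}=\frac{T_1-T}{T_1-T_2}+o(1). \tag{4.4}
$$

*Proof.* Take any sequence of equilibrium states with $\delta\to0$ and $T_2\le T\le T_1$. Limits proved along every such sequence are uniform in the window. In these states $\lambda_s=\lambda_p=0$, and $\tau=1/\nu\to0$ by Theorem 1.

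Use the coordinate $y=\nu u=\mu/r$ and divide $\phi,s,p$ by $\nu$. Equations (2.1) keep their form on $0<y<1/\tau$, with

$$
\phi(0)=1,\qquad h=1-\tau^3y^3,\qquad V=\tau^3y-\frac\epsilon{y^2},\qquad \epsilon=\delta(1-\delta).
$$

Choose $a>0$ and $\theta\in[0,1]$ so that

$$
p=\sqrt{1-\theta}\,\hat p,\qquad s=\sqrt\theta\,\hat s,\qquad \hat p\simeq ay,\quad \hat s\simeq ay^{1-\delta}\quad(y\to0).
$$

Thus $\theta=0$ at $T_1$ and $\theta=1$ at $T_2$.

*Step 1: the limiting solution.* Write $\hat s=ay^{1-\delta}v_s$ and $\hat p=ayv_p$. The equation for $\hat s$ becomes

$$
v_s(y)=1-\int_0^y\frac{dw}{h(w)}\int_0^w\Big(\frac zw\Big)^{2-2\delta}\Big(\frac{\phi^2}h-\Delta^2\tau^3z\Big)v_s\,dz .
$$

The equation for $v_p$ is the same, with exponent $2$ and with $3$ in place of $\Delta^2$. Since $\phi\le1$, Volterra iteration gives, on each bounded interval,

$$
v_s,\,v_p=1+O(y^2),\qquad v_s-v_p=O\big((\delta+\tau^3)y^2\big). \tag{4.5}
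$$

By (3.9), $n(7)>1/98$, so $a\ge c$. Suppose that $a\to\infty$ along a subsequence. Then $n(y)\to\infty$ for each small $y>0$. Beyond such a point $n\ge n(y)/e$, so $\phi\to0$ at every $y>0$. With (3.9), this gives $\sup y^2\phi^2/h\to0$. Hardy's inequality then contradicts $\lambda_p=0$. Hence $a\le C$.

Lemma 2 gives $\hat p\le ay$. Using (3.9), (4.5) and $h\hat p'=\int_y^{1/\tau}\phi^2\hat p/h$, we obtain

$$
\phi\le C(1-\tau y)e^{-cy},\qquad 0\le\hat p'\le Ce^{-cy},\qquad c\le\frac{\hat p}{\min(y,1)}\le C. \tag{4.6}
$$

A subsequence of $(\phi,\hat p)$ therefore converges in $C^1$ on bounded intervals to a pair $(\Phi,P)$. By (4.5), $\hat s\to P$ as well. The limit solves (4.1), with $P$ positive and bounded.

In any such solution, $P$ is concave and increasing, and $\Phi$ and $P'$ decay exponentially. For $\psi(0)=0$ and $\psi'\in L^2$, integration by parts gives

$$
\int(\psi'^2-\Phi^2\psi^2)=\int P^2\big[(\psi/P)'\big]^2\ge0. \tag{4.7}
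$$

So a solution minimizes $\Sigma(P,\Phi)=\int(P'^2-\Phi'^2-P^2\Phi^2)$ in $P$, and strictly maximizes it in $\Phi$. For two solutions,

$$
\Sigma(P_1,\Phi_2)\le\Sigma(P_1,\Phi_1)\le\Sigma(P_2,\Phi_1)\le\Sigma(P_2,\Phi_2)\le\Sigma(P_1,\Phi_2).
$$

Hence $\Phi_1=\Phi_2$, and then $P_1=P_2$. The limit is unique, and the whole sequence converges.

*Step 2: an exact coexistence condition.* In the variable $u$, the solution of $(hG')'=VG$ regular at the horizon is

$$
G\propto u^\delta\,{}_2F_1(\alpha,\alpha;1;1-u^3),\qquad \alpha=\frac{1+\delta}3 .
$$

By the hypergeometric connection formula, we can normalize it so that

$$
\frac{dG}{du}=\delta u^{\delta-1}-(1-\delta)K(\delta)u^{-\delta}+O(u^{2+\delta}),\qquad K(\delta)=-\frac{\Gamma(2\alpha-1)\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)\Gamma(\alpha)^2}.
$$

The error is uniform for $0<u\le1$ and small $\delta$. Note that $K(0)=3\Gamma(2/3)^3/\Gamma(1/3)^3$.

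The equations for $\hat p$ and $G$ imply

$$
\big(h(\hat pG)'\big)'+\Big(\frac{\phi^2}h-V\Big)\hat pG=2h\hat p'G'.
$$

Multiply by $\hat s$ and integrate. The boundary term is $O(u)$ at $u=0$ and vanishes at the horizon, so $\int h\hat p'G'\hat s=0$. By (4.6), this becomes

$$
\delta J_1=(1-\delta)K(\delta)\,\tau^{1-2\delta}J_2+O(\tau^3), \tag{4.8}
$$

where

$$
J_1=\int h\hat p'\hat s\,y^{\delta-1}dy,\qquad J_2=\int h\hat p'\hat s\,y^{-\delta}dy .
$$

Here $\hat s$ is uniformly bounded, by (4.5) for $y\le1$ and by Lemma 2(iii) for $y\ge1$. Dominated convergence gives $J_1\to I_\infty/2$ and $J_2\to P_\infty^2/2$. Hence $\tau^{1-2\delta}/\delta\to\gamma$, and so $\tau/\delta\to\gamma$.

This limit does not depend on $\theta$. To separate $T_1$ from $T_2$, we need $J_1/J_2$ to first order in $\delta$.

*Step 3: the ratio of the zero modes.* Let $g=\hat s/\hat p$. For $y\le1$, (4.5) gives $y^\delta g=1+O(\delta y^2)$. For all $y$, (2.5) gives

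$$
0\le-h\hat p^2g'=\int_0^y\Big(\frac\epsilon{z^2}-\tau^3z\Big)\hat p\hat s\,dz\le C\delta .
$$

Thus $|g'|\le C\delta$ for $1\le y\le1/(2\tau)$. For larger $y$, $g$ is bounded and $\delta y\ge c$. Dividing the last equation by $\delta$ also shows that $-g'/\delta\to I/P^2$ locally uniformly. Together, these facts give

$$
|g-1|\le C\delta\,(y^{-1/4}+y),\qquad \frac{1-g}\delta\to\Lambda . \tag{4.9}
$$

*Step 4: the first correction to the background.* Extend $\phi$ by zero and $\hat p$ by a constant beyond $y=1/\tau$. Put $\eta=\phi-\Phi$ and $\psi=\hat p-P$. This pair lies in the Hilbert space

$$
\mathcal E=H_0^1(0,\infty)\times\{\psi:\ \psi(0)=0,\ \psi'\in L^2\}.
$$

Subtracting (4.1) from (2.1) gives

$$
\begin{aligned}
-\eta''+P^2\eta+(\hat p+P)\phi\,\psi&=\theta(1-g^2)\hat p^2\phi+O(\tau^3),\\
-\psi''-\Phi^2\psi-(\phi+\Phi)\hat p\,\eta&=O(\tau^3),
\end{aligned}
$$

with errors measured in the dual space $\mathcal E^*$. They come from $1-h=\tau^3y^3$ and from the exponentially small jump of $\phi'$ at $1/\tau$, and are bounded using (4.6).

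We have $|\eta|\le C\|\eta\|_{H^1}$ and $|\psi|\le\sqrt y\,\|\psi'\|_{L^2}$. By these bounds and (4.6), the operator on the left converges in norm to the operator $\mathcal A:\mathcal E\to\mathcal E^*$ on the left of (4.2). The latter is a compact perturbation of an isomorphism. Its cross terms cancel in the quadratic form, so by (4.7)

$$
\langle\mathcal A(\eta,\psi),(\eta,\psi)\rangle=\int\Big(\eta'^2+P^2\eta^2+P^2\big[(\psi/P)'\big]^2\Big).
$$

An element of its kernel has $\eta=0$, and then $\psi=0$ by the first equation. So $\mathcal A$ is invertible, and (4.2) has a unique solution.

The same formula shows that $D\ge0$. If $D=0$, then $\eta_1=0$ and $\psi_1\propto P$, so (4.2) would make $\Lambda$ constant. Hence $D>0$.

By (4.9), $(1-g^2)\hat p^2\phi/\delta\to2\Lambda P^2\Phi$ in $L^2$. Inverting the operator gives

$$
(\eta,\psi)=\theta\delta\,(\eta_1,\psi_1)+o(\delta)\quad\text{in }\mathcal E .
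$$

We also have $\psi'=\int_y^\infty\big[\Phi^2\psi+(\phi+\Phi)\hat p\eta\big]+O(\tau^3e^{-cy})$. The weights in this integral decay exponentially, so $\psi(\infty)=\theta\delta\,\psi_1(\infty)+o(\delta)$.

*Step 5: the two boundaries.* Put $Z=\psi_1/P$. We use $\int\hat p\hat p'/y=\frac12\int\hat p^2/y^2$ and $\int\hat p\hat p'=\frac12\hat p(\infty)^2$. Steps 3 and 4 then give

$$
\begin{aligned}
J_1&=\frac{I_\infty}2+\delta\int\frac{PP'}y(\log y-\Lambda)+\theta\delta\int\frac{P^2Z}{y^2}+o(\delta),\\
J_2&=\frac{P_\infty^2}2-\delta\int PP'(\log y+\Lambda)+\theta\delta\,P_\infty^2Z(\infty)+o(\delta).
\end{aligned}
$$

The second equation of (4.2) reads $(P^2Z')'=-2P^2\Phi\eta_1$. The flux $P^2Z'$ vanishes as a power at $y=0$ and exponentially at infinity. Therefore

$$
D=2\int\Lambda P^2\Phi\eta_1=\int\Lambda'P^2Z'=\int IZ'=I_\infty Z(\infty)-\int\frac{P^2Z}{y^2}.
$$

This is the combination that multiplies $\theta$ in $J_1/J_2$. Substituting into (4.8), we find

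$$
\tau^{1-2\delta}=\gamma\delta\Big[1+b\delta-\frac{2D}{I_\infty}\theta\delta+o(\delta)\Big], \tag{4.10}
$$

where

$$
b=1-\frac{K'(0)}{K(0)}+\frac2{I_\infty}\int\frac{PP'}y(\log y-\Lambda)+\frac2{P_\infty^2}\int PP'(\log y+\Lambda). \tag{4.11}
$$

Since $T=3\mu\tau/4\pi$, the cases $\theta=0$ and $\theta=1$ give (4.3). For a general state in the window, (4.10) gives $\theta=(T_1-T)/(T_1-T_2)+o(1)$.

Finally, the first integral $P'^2-\Phi'^2+P^2\Phi^2$ of (4.1) vanishes at infinity, so $P'(0)=-\Phi'(0)$. The boundary data are

$$
O_p=\mu^2a\sqrt{1-\theta},\qquad O_s=\mu^\Delta a\sqrt{\theta/2},\qquad \rho=-\mu^2\phi'(0).
$$

Both $a$ and $-\phi'(0)$ tend to $P'(0)$, which proves (4.4). ∎

## 5 Conclusions and discussions

We have derived the phase diagram of the probe s+p model at every positive temperature. The s+p phase occurs exactly for $\Delta_{cI}<\Delta<2$. It occupies a single temperature interval, where it is the unique minimum of the free energy up to signs. There are no first order or reentrant transitions.

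Two facts fix the order of the phases. When both zero modes exist, the s-wave mode lies closer to the boundary than the p-wave mode. Cooling raises $A_t/T$ near the boundary and lowers it near the horizon, with only one change of sign. Cooling therefore favors the s-wave order at every possible crossing.

Theorem 2 explains why the coexistence region is so narrow near $\Delta=2$. At low temperature the electric field is confined to $r\gtrsim\mu$, where the two zero modes differ only at order $2-\Delta$. Replacing one condensate by the other shifts the balance temperature by a relative amount of the same order. Within this short interval the two squared condensates exchange linearly, while $O_p^2+2\mu^{2\delta}O_s^2$ stays equal to $\rho^2$ at leading order.

Our results concern $d=3$ and the homogeneous ansatz of ref. [5], with the probe limit taken before $T\to0$. We have not evaluated $\gamma$, $b$ and $D$ numerically, and we have not proved that $T_2$ is monotonic in $\Delta$. With back reaction, the numerical results of ref. [10] indicate that the s+p phase reaches $T=0$ over an interval of $\Delta$. It would be interesting to extend (4.8) to that case and find how this interval opens from the cusp described by (4.3).
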